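\documentclass[10pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ri}{\mathbb{R}^\infty}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Ogl}{\mathbf{O}_{\mathrm{gl}}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\sq}{/\!/}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\title{Comparing Models of Orbispaces by a Nearest Point Retraction}
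\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Körschgen showed that the orbit category of Gepner and Henriques and that of
Schwede are connected by two Dwyer-Kan equivalences. We give a short,
self-contained proof of this theorem. The intermediate category is described
by transporters in the monoid of linear isometries, and it inherits its
composition law from that monoid. On mapping spaces, both comparison functors
turn out to be fiber bundles with contractible fibers. All of the required
local trivializations are explicit, and they come from a single map, the
nearest point retraction onto a compact group of orthogonal matrices. We need
neither a decomposition of the mapping spaces by conjugacy classes nor a
general theorem on quotients of free actions.
\end{abstract}

\tableofcontents

\section{Introduction}

Unstable global homotopy theory studies objects that have fixed point spaces
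for all compact Lie groups at once. An \emph{orbispace} records these fixed
point spaces as a presheaf on a topologically enriched \emph{orbit category}
whose objects are the groups.

Two orbit categories are in use. Gepner and Henriques~\cite{GH} build their
category $\Orb$ from homomorphisms and conjugations, and they relate its
presheaves to topological stacks and groupoids. Schwede~\cite{SchwedeOrb}
builds his category $\Ogl$ from orbits of the monoid $\cL$ of linear isometric
self-embeddings of $\ri$, and he relates its presheaves to $\cL$-spaces and
orthogonal spaces.

The link between the two is a theorem of Körschgen~\cite{Koerschgen}, which
remains the reference for this step, see
e.g.~\cite{SchwedeOrb,LMN}. There are related, more recent results on the
level of $\infty$-categories. Clough, Cnossen, and Linskens~\cite{CCL}
describe presheaves on $\Orb$ by differentiable stacks. Brink and
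Lenz~\cite{BrinkLenz} characterize the global homotopy theory of orthogonal
spaces by a universal property. We are not aware of a second proof of the
statement about topologically enriched categories, and the purpose of this
paper is to give an elementary one.

\subsection{Results}

The objects of both orbit categories are the universal subgroups of $\cL$
(Definition~\ref{def:ogl}), and the mapping spaces are
\[
	\Orb(H,G) = \map(H,G) \times_G EG, \qquad \Ogl(H,G) = (\cL/G)^H .
\]
As in~\cite{Koerschgen}, the homotopy quotient is formed with the ordinary
geometric realization of the bar construction. An enriched functor is a
\emph{Dwyer-Kan equivalence} if it induces weak equivalences of mapping spaces
and an equivalence of homotopy categories. The second condition follows from
the first for a functor that is the identity on objects.

\begin{thm*}
	There are a topologically enriched category $\Orb'$ and Dwyer-Kan
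	equivalences
	\[
		\Orb \xleftarrow{\ l\ } \Orb' \xrightarrow{\ k\ } \Ogl
	\]
	which are the identity on objects. On every mapping space, $l$ and $k$ are
	fiber bundles with contractible fibers.
\end{thm*}

The first sentence is the main theorem of~\cite{Koerschgen}. A Dwyer-Kan
equivalence of small categories induces a Quillen equivalence between the
projective model structures on enriched presheaves
(\cite[Lemma~A.6]{GH}, \cite[Theorem~3.5]{KoerschgenDK}), so the usual
consequence follows.

\begin{cor*}
	The projective model categories of enriched presheaves on $\Orb$ and on
	$\Ogl$ are connected by two Quillen equivalences.
\end{cor*}

\subsection{Organization of the Paper}

Section~\ref{sec:mapping} treats one mapping space at a time. We work with the
\emph{transporter}
\[
	T(H,G) = \{ x \in \cL \mid Hx \subseteq xG \},
\]
whose orbit space is $\Ogl(H,G)$ by definition. Each of its elements $x$
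determines a homomorphism $\alpha_x\colon H \to G$ through the equation
$hx = x\alpha_x(h)$. This yields maps
\[
	\map(H,G) \times_G EG \longleftarrow T(H,G) \times_G EG
	\longrightarrow T(H,G)/G .
\]
To trivialize them locally, we have to produce elements of $G$ continuously
and equivariantly from three kinds of data: two nearby homomorphisms, two
nearby points of $EG$, and two nearby isometries. In each case there is an
evident \emph{matrix} with the right equivariance, namely an average, a
barycenter, or a matrix of inner products. We take the element of $G$ that is
nearest to this matrix.

Section~\ref{sec:zigzag} adds the composition laws and finishes the proof.
Section~\ref{sec:general} covers the variants for families and for
monomorphisms, and Appendix~\ref{app} lists our point-set conventions.

The resulting zig-zag is isomorphic to the one in~\cite{Koerschgen}
(Remark~\ref{rem:same}). The simplification lies in the proof, where the
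following parts of~\cite{Koerschgen} are no longer needed.
\begin{enumerate}
	\item In Subsections~2.1--2.4 of that paper, three spaces are decomposed
		by conjugacy classes of homomorphisms, using
		\cite[Lemma~38.1]{ConnerFloyd} and
		\cite[Proposition~1.5.12]{SchwedeGlobal}, and the pieces are matched
		through quotients by centralizers. We use no such decomposition. The
		conjugacy of nearby homomorphisms is obtained from one integral
		(Lemma~\ref{lem:conj}).
	\item Its appendix proves that $X \times_G EG \to X/G$ is a weak
		equivalence for every free, compactly generated Hausdorff $G$-space.
		This rests on the slice theorem for Tychonoff spaces, a reduction to
		compact subspaces, the normality of $EG$, and separate arguments for
		$\pi_0$ and $\pi_1$. We neither use nor reprove that result, since
		the two free actions that occur have explicit trivializations.
	\item The theorem that levelwise weak equivalences of proper simplicial
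		spaces realize to weak equivalences is not used. The same elementary
		Lemma~\ref{lem:mix} handles both $l$ and $k$.
	\item The verifications of functoriality, associativity, and unitality in
		its Section~3 reduce to the fact that $\cL$ is a monoid.
\end{enumerate}
Apart from Appendix~\ref{app}, we assume only basic facts on compact Lie groups
(Haar measure, faithful representations, closed subgroups), the
$\varepsilon$-neighborhood theorem, and the long exact sequence of a fiber
bundle.

\subsection*{Acknowledgments}

The zig-zag is due to Körschgen, who credits its main idea to Thomas Nikolaus.
The individual techniques used below are classical. Constructing local
sections from an equivariant map to a space of matrices is the method of
Gleason~\cite{Gleason}. The conjugacy of nearby homomorphisms goes back to
Montgomery and Zippin~\cite{MZ}, and averaging is a known way to prove such
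statements, compare~\cite{Palais,GKR}. Lemma~\ref{lem:contr} is the standard
contraction of a space of isometries~\cite{BV,LMS}. The group structure on
$EG$ appears in~\cite{Segal}, and Lemma~\ref{lem:mix} is the mixing argument of
Cartan and Borel. Transporter categories which map both to an orbit category
and to a category of homomorphisms are familiar from finite group theory.

\section{The Intermediate Mapping Space}
\label{sec:mapping}

All spaces are compactly generated and weak Hausdorff. A $G$-space carries a
right action, and $X \times_G Y$ is the orbit space of the diagonal action on
$X \times Y$.

\subsection{A Reminder on \texorpdfstring{$\Orb(H,G)$}{Orb(H,G)}}

\begin{definition}
	Let $H$ and $G$ be compact Lie groups.
	\begin{enumerate}
		\item The continuous homomorphisms $H \to G$ form a $G$-space
			$\map(H,G)$, with the topology of uniform convergence and the
			action $(\alpha \cdot g)(h) = g^{-1}\alpha(h)g$.
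		\item The \emph{action groupoid} $X \sq G$ of a $G$-space $X$ has
			object space $X$ and morphism space $X \times G$, where $(x,g)$
			goes from $x$ to $xg$. We write $|X \sq G|$ for the realization of
			its nerve $n \mapsto X \times G^n$.
		\item We put $\Orb(H,G) := |\map(H,G) \sq G|$.
	\end{enumerate}
\end{definition}

Let $EG$ be the realization of the simplicial group $n \mapsto G^{n+1}$ whose
faces omit an entry and whose degeneracies repeat one. It is a topological
group, and the subgroup $G$ of vertices acts on it by right multiplication. The
simplicial space is the nerve of the groupoid with exactly one morphism between
any two elements of $G$. The identity functor of this groupoid is continuously
isomorphic to a constant functor, so $EG$ is contractible.

Send $(x;g_0,\dots,g_n) \in X \times G^{n+1}$ to the chain
$xg_0^{-1} \to \dots \to xg_n^{-1}$ whose $i$-th arrow is given by
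$g_{i-1}g_i^{-1}$. This identifies $n \mapsto X \times_G G^{n+1}$ with the
nerve of $X \sq G$, as one sees by normalizing $g_0 = 1$. After realization, we
get the usual homeomorphism
\begin{equation}
	\label{eq:borel}
	X \times_G EG \cong |X \sq G| ,
\end{equation}
which is natural in $X$ and commutes with the projections to $X/G$.

\subsection{A Reminder on \texorpdfstring{$\Ogl(H,G)$}{Ogl(H,G)}}

\begin{definition}[{\cite{SchwedeOrb}}]
	\label{def:ogl}
	A \emph{complete universe} of a compact Lie group is an orthogonal
	representation of countably infinite dimension into which all
	finite-dimensional orthogonal representations embed. A compact Lie
	subgroup $G \subseteq \cL$ is \emph{universal} if its tautological
	representation $\ri_G$ is a complete universe. For universal subgroups $H$
	and $G$, we put
	\[
		\Ogl(H,G) := (\cL/G)^H ,
	\]
	where $G$ acts by right multiplication and $H$ by left multiplication.
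\end{definition}

From now on, $K$, $H$, and $G$ are universal subgroups. The elements of $\cL$
are injective maps, so they can be cancelled on the left. In particular, $G$
acts freely on $\cL$.

\begin{lemma}
	\label{lem:contr}
	For every $\alpha \in \map(H,G)$, the space
	\[
		\cL^\alpha := \{ x \in \cL \mid hx = x\alpha(h)
			\text{ for all } h \in H \}
	\]
	is contractible.
\end{lemma}
\begin{proof}
	This is the space of $H$-equivariant linear isometric embeddings of
	$\cU := \alpha^*\ri_G$ into $\ri_H$. Put $\cW := \cU \oplus \ri_H$. With
	the trivial action on the second factor, $\cW \otimes \ri$ is a complete
	$H$-universe. It is therefore isomorphic to $\ri_H$, and we use it as the
	target instead. If $e_0,e_1,\dots$ is the standard basis of $\ri$, then
	$j(u) := (u,0) \otimes e_0$ defines an element $j \in \cL^\alpha$.

	For $t \in [0,1]$, the vectors $(1-t)e_i + te_{i+1}$, $i \geq 0$, are
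	linearly independent. Let $s_t \in \cL$ send the standard basis to their
	Gram-Schmidt orthonormalization. This is a path from the identity to the
	shift. The homotopy $x \mapsto (\id_\cW \otimes s_t)x$ starts at the
	identity of $\cL^\alpha$, and at its end all images are orthogonal to the
	image of $j$. Hence, we can continue with the homotopy
	\[
		x \longmapsto \sqrt{1-t}\,(\id_\cW \otimes s_1)x + \sqrt{t}\, j ,
	\]
	which ends at a constant map.
\end{proof}

\subsection{The Nearest Point Retraction}

As $\ri_G$ is complete, it contains a finite-dimensional faithful
subrepresentation $V$. We fix one and regard $G$ as a closed subgroup of
$O(V)$. Then $G$ is a compact smooth submanifold of the vector space $\End(V)$,
which we equip with the inner product $\tr(A^{\mathsf T}B)$.

The $\varepsilon$-neighborhood theorem \cite[Chapter~2, \S 3]{GP} says the
following about a compact smooth submanifold $M$, without boundary, of a
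Euclidean space. For small $\varepsilon > 0$, every point at distance less than
$\varepsilon$ from $M$ has a unique nearest point in $M$, and this nearest
point varies continuously. Let $N \subseteq \End(V)$ be such an open
$\varepsilon$-neighborhood of $G$, and let
\[
	r\colon N \to G
\]
be the nearest point map. For $g,g' \in G$, the map $A \mapsto gAg'$ is an
isometry of $\End(V)$ that preserves $G$. So it preserves $N$, and uniqueness
of nearest points gives
\begin{equation}
	\label{eq:r}
	r(gAg') = g\, r(A)\, g' .
\end{equation}

\begin{lemma}
	\label{lem:conj}
	Every $\alpha \in \map(H,G)$ has an open neighborhood $U$ with a
	continuous map $c\colon U \to G$ such that
	$\beta = \alpha \cdot c(\beta)$ for all $\beta \in U$.
\end{lemma}
\begin{proof}
	Using the normalized Haar measure, define a continuous map
	\[
		A\colon \map(H,G) \to \End(V), \qquad
		A(\beta) := \int_H \alpha(h)^{-1}\beta(h)\, dh .
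	\]
	Since $A(\alpha) = 1$, the open set $U := A^{-1}(N)$ contains $\alpha$.
	Put $c := r \circ A$ on $U$. Invariance of the measure gives
	$\alpha(h)^{-1}A(\beta)\beta(h) = A(\beta)$ for all $h \in H$.
	By~\eqref{eq:r}, the same equation holds with $c(\beta)$ in place of
	$A(\beta)$. Thus, $\beta(h) = c(\beta)^{-1}\alpha(h)c(\beta)$.
\end{proof}

Call a $G$-space $P$ \emph{principal} if it is covered by invariant open
subsets $Q$ that are equivariantly homeomorphic to $Q/G \times G$ over $Q/G$.

\begin{lemma}
	\label{lem:principal}
	Let $P$ be a $G$-space. Assume that for every $x_0 \in P$, there is a
	continuous map $A\colon P \to \End(V)$ with $A(x_0) = 1$ and
	$A(xg) = A(x)g$ for all $x \in P$, $g \in G$. Then $P$ is principal.
\end{lemma}
\begin{proof}
	The set $Q := A^{-1}(N)$ is an invariant open neighborhood of $x_0$.
	By~\eqref{eq:r}, the map $\tau := r \circ A\colon Q \to G$ satisfies
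	$\tau(xg) = \tau(x)g$. So $x \mapsto x\tau(x)^{-1}$ descends to $Q/G$, and
	the equivariant map $Q \to Q/G \times G$, $x \mapsto (xG,\tau(x))$, has
	the continuous inverse $(xG,g) \mapsto x\tau(x)^{-1}g$.
\end{proof}

As a first application, we recover a well-known fact.

\begin{cor}
	\label{cor:eg}
	The $G$-space $EG$ is principal.
\end{cor}
\begin{proof}
	The formula $b[g_0,\dots,g_n;t_0,\dots,t_n] := \sum_i t_i g_i$ respects
	the face and degeneracy relations. It defines a continuous map
	$b\colon EG \to \End(V)$ with $b(1) = 1$ and $b(zg) = b(z)g$. Given an
	element $z_0$ of the group $EG$, take $A(z) := b(z_0^{-1}z)$.
\end{proof}

\subsection{The Transporter}

\begin{definition}
	The \emph{transporter} from $H$ to $G$ is
	$T(H,G) := \{ x \in \cL \mid Hx \subseteq xG \}$.
\end{definition}

This is the preimage of $(\cL/G)^H$ in $\cL$. It is therefore closed and
$G$-invariant, and
\[
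	T(H,G)/G = \Ogl(H,G) .
\]
For $x \in T(H,G)$ and $h \in H$, there is a unique $\alpha_x(h) \in G$ with
\begin{equation}
	\label{eq:alpha}
	hx = x\,\alpha_x(h) .
\end{equation}
Uniqueness shows that $\alpha_x\colon H \to G$ is a homomorphism and that
$\alpha_{xg}(h) = g^{-1}\alpha_x(h)g$.

We say that a map $X \to Y$ is an \emph{acyclic bundle} if $Y$ is covered by
open sets $U$ over which the map is isomorphic to a projection
$U \times F \to U$ with $F$ contractible. The fiber $F$ may depend on $U$. An
acyclic bundle is a Serre fibration with contractible fibers, so it is a weak
equivalence \cite[Proposition~4.48 and Theorem~4.41]{Hatcher}.

\begin{prop}
	\label{prop:transporter}
	\leavevmode
	\begin{enumerate}
		\item The $G$-space $T(H,G)$ is principal.
		\item The assignment $x \mapsto \alpha_x$ is a continuous $G$-map
			$p\colon T(H,G) \to \map(H,G)$ whose underlying map is an acyclic
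			bundle.
	\end{enumerate}
\end{prop}
\begin{proof}
	For $x,y \in \cL$, define $m(x,y) \in \End(V)$ by
	\[
		\langle m(x,y)v, w \rangle = \langle yv, xw \rangle
		\qquad \text{for } v,w \in V .
	\]
	The map $m$ is continuous, and it satisfies $m(x,x) = 1$ and
	$m(x,yg) = m(x,y)g$. Part~(i) follows from Lemma~\ref{lem:principal} with
	$A(x) := m(x_0,x)$.

	By~\eqref{eq:alpha}, we have $\alpha_x(h) = m(x,hx)$, which is jointly
	continuous in $x$ and $h$. Hence, $p$ is well-defined and continuous. Its
	equivariance was noted above, and its fiber over $\alpha$ is the
	contractible space $\cL^\alpha$ of Lemma~\ref{lem:contr}. For $U$ and $c$
	as in Lemma~\ref{lem:conj}, the map
	\[
		U \times \cL^\alpha \to p^{-1}(U), \qquad
		(\beta,x) \mapsto x\,c(\beta),
	\]
	is a homeomorphism over $U$ with inverse
	$y \mapsto (\alpha_y,\, y\,c(\alpha_y)^{-1})$.
\end{proof}

\subsection{The Two Comparison Maps}

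\begin{definition}
	\label{def:maps}
	Let $\Orb'(H,G) := T(H,G) \times_G EG$, and define
	\begin{align*}
		l_{H,G}&\colon \Orb'(H,G) \to \map(H,G) \times_G EG \cong \Orb(H,G),
			& [x,z] &\mapsto [\alpha_x,z], \\
		k_{H,G}&\colon \Orb'(H,G) \to T(H,G)/G = \Ogl(H,G),
			& [x,z] &\mapsto xG .
	\end{align*}
\end{definition}

\begin{lemma}
	\label{lem:mix}
	Let $P$ be a principal $G$-space, and let $f\colon X \to Y$ be a $G$-map
	whose underlying map is an acyclic bundle. Then
	$f \times_G P\colon X \times_G P \to Y \times_G P$ is an acyclic bundle.
\end{lemma}
\begin{proof}
	Cover $P$ by invariant open sets $Q \cong Q/G \times G$. The open sets
	$Y \times_G Q \cong Y \times Q/G$ cover the target, and over such a set,
	our map is the acyclic bundle
	$f \times \id\colon X \times Q/G \to Y \times Q/G$.
\end{proof}

\begin{prop}
	\label{prop:maps}
	The maps $l_{H,G}$ and $k_{H,G}$ are acyclic bundles.
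\end{prop}
\begin{proof}
	For $l_{H,G}$, apply Lemma~\ref{lem:mix} to $P = EG$ and $f = p$. For
	$k_{H,G}$, apply it to $P = T(H,G)$ and $f\colon EG \to \ast$. The
	hypotheses hold by Corollary~\ref{cor:eg},
	Proposition~\ref{prop:transporter}, and the contractibility of $EG$.
\end{proof}

\section{The Zig-Zag of Dwyer-Kan Equivalences}
\label{sec:zigzag}

\subsection{Compositions on \texorpdfstring{$\Orb$}{Orb} and on
	\texorpdfstring{$\Ogl$}{Ogl}}

Realization of nerves preserves finite products. It therefore turns categories
and functors enriched in topological groupoids into topologically enriched
ones. Both orbit categories arise in this way.

By definition, $\Orb$ comes from the groupoids $\map(H,G) \sq G$. The units are
the identity homomorphisms, and the composition functor
\[
	\diamond\colon (\map(H,G) \sq G) \times (\map(K,H) \sq H)
		\to \map(K,G) \sq G
\]
is the horizontal composition of natural transformations,
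\begin{equation}
	\label{eq:comporb}
	(\beta,g) \diamond (\alpha,h) = (\beta \circ \alpha,\ \beta(h)g) .
\end{equation}

In $\Ogl$, the composite of $xH \in \Ogl(K,H)$ and $yG \in \Ogl(H,G)$ is
$xyG$, and the units are the cosets of $1 \in \cL$. We regard each of these
mapping spaces as a topological groupoid with only identity morphisms.
Realization then gives back $\Ogl$.

\subsection{The Composition on \texorpdfstring{$\Orb'$}{Orb'}}

\begin{prop}
	\label{prop:functors}
	The spaces $\Orb'(H,G)$ are the mapping spaces of a topologically enriched
	category $\Orb'$. The maps $l_{H,G}$ and $k_{H,G}$ form enriched functors
	$l\colon \Orb' \to \Orb$ and $k\colon \Orb' \to \Ogl$ which are the
	identity on objects.
\end{prop}
\begin{proof}
	Let $x \in T(K,H)$ and $y \in T(H,G)$. For $a \in K$,
	equation~\eqref{eq:alpha} gives
	$axy = x\alpha_x(a)y = xy\,\alpha_y(\alpha_x(a))$. Hence,
	\begin{equation}
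		\label{eq:mult}
		xy \in T(K,G) \qquad \text{and} \qquad
		\alpha_{xy} = \alpha_y \circ \alpha_x .
	\end{equation}
	Moreover, $1 \in T(G,G)$ and $\alpha_1 = \id_G$. Define
	\[
		\diamond\colon (T(H,G) \sq G) \times (T(K,H) \sq H) \to T(K,G) \sq G
	\]
	by $y \diamond x := xy$ on objects and by
	\begin{equation}
		\label{eq:compt}
		(y,g) \diamond (x,h) := (xy,\ \alpha_y(h)g)
	\end{equation}
	on morphisms. These maps are continuous and respect sources. They respect
	targets because $(xh)(yg) = xy\,\alpha_y(h)g$.

	The action on a transporter is free, so any two parallel morphisms in its
	action groupoid are equal. Consequently, $\diamond$ is a functor, and
	associativity and unitality only have to be checked on objects. There they
	hold because $\cL$ is a monoid. We have obtained a category enriched in
	topological groupoids.

	The functors $(x,g) \mapsto (\alpha_x,g)$ preserve units, and
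	by~\eqref{eq:mult} they carry~\eqref{eq:compt} to~\eqref{eq:comporb}. The
	functors $(x,g) \mapsto xG$ preserve units and carry~\eqref{eq:compt} to
	the composition of $\Ogl$. Now realize nerves. Under~\eqref{eq:borel}, the
	resulting mapping spaces and maps are those of Definition~\ref{def:maps}.
\end{proof}

\begin{proof}[Proof of the Theorem]
	Proposition~\ref{prop:functors} provides $\Orb'$, $l$, and $k$. By
	Proposition~\ref{prop:maps}, both functors are acyclic bundles, and hence
	weak equivalences, on all mapping spaces. Being the identity on objects,
	they are Dwyer-Kan equivalences.
\end{proof}

\begin{rem}
	\label{rem:same}
	The space $\widetilde{E}(H,G)$ of~\cite{Koerschgen} consists of the pairs
	$(\alpha,x)$ with $x \in \cL^\alpha$. It is the graph of the continuous
	map $p$, so $x \mapsto (\alpha_x,x)$ identifies our zig-zag with the one
	constructed there.
\end{rem}

\section{Generalizations of the Theorem}
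\label{sec:general}

The variants in \cite[Section~4]{Koerschgen} restrict the objects, for instance
to a global family, or admit only injective homomorphisms. They can be treated
together. Let $\cM$ be any subcategory of the category of universal subgroups
and continuous homomorphisms such that each $\cM(H,G) \subseteq \map(H,G)$ is
invariant under conjugation. On the objects of $\cM$, define subcategories of
$\Orb$ and $\Ogl$ by
\[
	\Orb^{\cM}(H,G) := \cM(H,G) \times_G EG, \qquad
	\Ogl^{\cM}(H,G) := \{ xG \in \Ogl(H,G) \mid \alpha_x \in \cM(H,G) \} .
\]

\begin{cor}
	The functors $l$ and $k$ restrict to a zig-zag of two Dwyer-Kan
	equivalences between $\Orb^{\cM}$ and $\Ogl^{\cM}$.
\end{cor}
\begin{proof}
	By Lemma~\ref{lem:conj}, the set $\cM(H,G)$ is open in $\map(H,G)$. So the
	two displayed spaces are open in $\Orb(H,G)$ and $\Ogl(H,G)$, respectively.
	They have the same preimage $p^{-1}(\cM(H,G)) \times_G EG$ in
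	$\Orb'(H,G)$. These preimages form a subcategory, and an acyclic bundle
	remains one over any open subset of its base.
\end{proof}

\appendix

\section{Point-Set Topology}
\label{app}

We have used the following standard facts. General references are
\cite[Appendices~A and~B]{SchwedeGlobal} and
\cite[Section~1 and Appendix~A]{SchwedeOrb}.

\begin{enumerate}
	\item Products and function spaces are formed in compactly generated weak
		Hausdorff spaces. Open subspaces, closed subspaces, and orbit spaces by
		compact Lie groups belong to this category with their ordinary
		topologies. Fixed point sets are closed. If $Q \subseteq X$ is
		invariant and open or closed, then $Q/G$ is a subspace of $X/G$, since
		a quotient map restricts to a quotient map on a saturated open or
		closed set.
	\item Geometric realization of simplicial spaces preserves colimits and
		finite products, see \cite[Corollary~11.6]{May} for the latter. It
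		therefore commutes with passage to orbit spaces.
	\item An inner product space of countable dimension is topologized as the
		colimit of its finite-dimensional subspaces. Products commute with this
		colimit, so the linear operations and the inner product are continuous.
		The monoid $\cL$ has the function space topology. By the exponential law
		and linearity, a map $f\colon Z \to \cL$ is continuous if and only if
		$z \mapsto f(z)v$ is continuous for each vector $v$. This applies to
		the homotopies in Lemma~\ref{lem:contr}, where $\id_\cW \otimes s_t$
		moves each vector continuously within a finite-dimensional subspace.
	\item Compact subsets of $\ri$ span finite-dimensional subspaces. Applying
		this to orbits shows that an orthogonal representation of a compact Lie
		group of countable dimension is an orthogonal sum of finite-dimensional
		irreducible ones. In a complete universe, each irreducible
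		representation occurs countably infinitely often. Hence, any two
		complete universes are equivariantly isometrically isomorphic.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BV}
J.~M. Boardman and R.~M. Vogt.
Homotopy-everything $H$-spaces.
\emph{Bull. Amer. Math. Soc.}, 74:1117--1122, 1968.

\bibitem{BrinkLenz}
E.~Brink and T.~Lenz.
Global $\infty$-categories and global Thom spectra.
arXiv:2608.28504, 2026.

\bibitem{CCL}
A.~Clough, B.~Cnossen, and S.~Linskens.
Global spaces and the homotopy theory of stacks.
arXiv:2407.06877, 2024.

\bibitem{ConnerFloyd}
P.~E. Conner and E.~E. Floyd.
\emph{Differentiable Periodic Maps}.
Springer, 1964.

\bibitem{GH}
D.~Gepner and A.~Henriques.
Homotopy theory of orbispaces.
arXiv:math/0701916, 2007.

\bibitem{Gleason}
A.~M. Gleason.
Spaces with a compact Lie group of transformations.
\emph{Proc. Amer. Math. Soc.}, 1:35--43, 1950.

\bibitem{GKR}
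K.~Grove, H.~Karcher, and E.~A. Ruh.
Group actions and curvature.
\emph{Invent. Math.}, 23:31--48, 1974.

\bibitem{GP}
V.~Guillemin and A.~Pollack.
\emph{Differential Topology}.
Prentice-Hall, 1974.

\bibitem{Hatcher}
A.~Hatcher.
\emph{Algebraic Topology}.
Cambridge University Press, 2002.

\bibitem{KoerschgenDK}
A.~Körschgen.
Dwyer-Kan equivalences induce equivalences on topologically enriched
presheaves.
Preprint, 2017.

\bibitem{Koerschgen}
A.~Körschgen.
A comparison of two models of orbispaces.
\emph{Homology Homotopy Appl.}, 20(1):329--358, 2018.
arXiv:1612.04267.

\bibitem{LMS}
L.~G. Lewis, J.~P. May, and M.~Steinberger.
\emph{Equivariant Stable Homotopy Theory}.
Lecture Notes in Mathematics 1213. Springer, 1986.

\bibitem{LMN}
S.~Linskens, L.~Meier, and F.~Neugebauer.
Classifying equivariant cohomology theories via spectral algebraic geometry.
arXiv:2612.04143, 2026.

\bibitem{May}
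J.~P. May.
\emph{The Geometry of Iterated Loop Spaces}.
Lecture Notes in Mathematics 271. Springer, 1972.

\bibitem{MZ}
D.~Montgomery and L.~Zippin.
A theorem on Lie groups.
\emph{Bull. Amer. Math. Soc.}, 48:448--452, 1942.

\bibitem{Palais}
R.~S. Palais.
Equivalence of nearby differentiable actions of a compact group.
\emph{Bull. Amer. Math. Soc.}, 67:362--364, 1961.

\bibitem{SchwedeGlobal}
S.~Schwede.
\emph{Global Homotopy Theory}.
New Mathematical Monographs 34. Cambridge University Press, 2018.

\bibitem{SchwedeOrb}
S.~Schwede.
Orbispaces, orthogonal spaces, and the universal compact Lie group.
\emph{Math. Z.}, 294:71--107, 2020.
arXiv:1711.06019.

\bibitem{Segal}
G.~Segal.
Classifying spaces and spectral sequences.
\emph{Publ. Math. Inst. Hautes Études Sci.}, 34:105--112, 1968.

\end{thebibliography}

\end{document}
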